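# Determining a periodic medium with convex inclusions from its band structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the Schrödinger operator with a real potential that is periodic with respect to a lattice in $\mathbb R^N$, $N\ge2$. If the potential is a periodic array of copies of a smooth homogeneous inclusion with positive curvature, we prove that every bounded real potential with the same Floquet spectrum coincides with it up to a translation and an inversion. The same holds for arbitrary smooth potentials inside and outside the inclusion, provided the jump satisfies an explicit asymmetry condition at one pair of boundary points. No condition is imposed on the lattice. The proof recovers, from splittings of high Bloch eigenvalues, the intensities of one-dimensional Bloch waves at points of the interface. As a consequence, spectrally determined potentials are dense in $C^n$ for every $n$, in every dimension.

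## 1. Introduction and main results

Consider a particle moving in a medium that is periodic with respect to a lattice $\Gamma\subset\mathbb R^N$, $N\geq2$. By a *potential* we always mean a real-valued function $V\in L^\infty(\mathbb R^N/\Gamma)$. For a quasimomentum $k\in\mathbb R^N$, the Bloch waves are the solutions of
$$
-\Delta u+Vu=\lambda u\quad\text{in }\mathbb R^N,\qquad u(x+\ell)=e^{ik\cdot\ell}u(x)\quad\text{for }\ell\in\Gamma. \tag{1.1}
$$
The eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ of (1.1), as functions of $k$, form the *band structure* or *Floquet spectrum* of $V$. Two potentials with the same band structure are called *Floquet isospectral*. The potentials $V(a\pm x)$, $a\in\mathbb R^N$, are always Floquet isospectral to $V$. We say that $V$ is *determined by its Floquet spectrum* if there are no others.

Our subject is the question of which potentials have this property. Its study goes back to Eskin, Ralston and Trubowitz [4]; see also the survey [11]. In one dimension a potential can be deformed isospectrally along a torus with one circle for each open gap [13]. This flexibility persists in $\mathbb R^N$ for sums of one-dimensional potentials in orthogonal directions (cf. [6]), so some hypothesis on $V$ is necessary.

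Earlier positive results concern smooth potentials. It was shown in [4] that the Floquet spectrum determines the spectra of the Hill operators obtained by averaging $V$ over families of rational hyperplanes. In the plane, under a condition on the lattice, further invariants lead to rigidity theorems for classes of real-analytic potentials [4, 3], and Waters [18] obtained such a class that is dense in $C^\infty$. Veliev [16] derived spectral invariants from high-energy asymptotics and used them in three dimensions to reconstruct certain trigonometric polynomials, with uniqueness within a prescribed class [17]. These results do not apply to the simplest model of a composite medium, a periodic array of inclusions. Whether the band structure determines the shape of the inclusion appears to have been open even for convex inclusions in the plane.

In this article we answer that question for smooth inclusions of positive curvature, in every dimension and for every lattice. The competing potential is an arbitrary bounded function. Our method uses the interface as a reference scatterer. We follow a Bloch wave that travels almost parallel to a family of lattice planes, and we compute the splitting that occurs when its energy crosses that of a plane wave with distant momentum. The leading term comes from two points of the interface. The perturbation theory is related to that of [5, 10, 16]. The idea of recovering phases from multiple Bragg reflections is classical in crystallography [12].

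Let $D\subset\mathbb R^N$ be a bounded convex domain whose boundary is $C^\infty$ and has positive Gauss curvature $K$. Denote by $\nu$ its outer unit normal and by $\chi_D$ its characteristic function. The translates of $D$ under $\Gamma$ are allowed to overlap. We begin with homogeneous inclusions.

**Theorem 1.1.** *Let $c_0,c_1\in\mathbb R$ with $c_1\ne0$. Then the potential*
$$
V(x)=c_0+c_1\sum_{\ell\in\Gamma}\chi_D(x-\ell)
$$
*is determined by its Floquet spectrum.*

The second result allows variable potentials, as well as jumps in a derivative of $V$ rather than in $V$ itself. Fix an integer $r\ge0$ and let
$$
V(x)=V_0(x)+\sum_{\ell\in\Gamma}(w\chi_D)(x-\ell). \tag{1.2}
$$
Here $V_0\in C^\infty(\mathbb R^N/\Gamma)$ and $w\in C^\infty(\mathbb R^N)$ are real, and all derivatives of $w$ of order less than $r$ vanish on $\partial D$. We call $J=\partial_\nu^rw|_{\partial D}$ the *jump*.

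**Theorem 1.2.** *The potential (1.2) is determined by its Floquet spectrum in each of the following cases.*

*(a) There are two points of $\partial D$ with opposite normals at which $J^2/K$ takes different non-zero values.*

*(b) The domain $D$ and the functions $w$, $V_0$ are symmetric about a common point, and $J\not\equiv0$.*

In case (a) nothing is assumed about $V_0$, or about $w$ away from the two points. In particular, the smooth part of the potential is recovered without any genericity condition. This gives the following density statement.

**Theorem 1.3.** *For every $N\ge2$, every lattice $\Gamma\subset\mathbb R^N$ and every $n\ge0$, the potentials determined by their Floquet spectrum are dense in the space of real functions in $C^n(\mathbb R^N/\Gamma)$.*

Section 2 contains the spectral invariants that we need, all of which come from one- and two-dimensional reductions of (1.1). The three theorems are proved in Section 3.

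## 2. Spectral invariants in one and two dimensions

We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\operatorname{ph}z=z/|z|$ for $z\in\mathbb C\setminus\{0\}$. Let $\Lambda=\{\gamma:\gamma\cdot\Gamma\subset2\pi\mathbb Z\}$ be the dual lattice, and expand a potential as $U=\sum_{\gamma\in\Lambda}\hat U(\gamma)e^{i\gamma\cdot x}$. The standard basis vectors of $\ell^2(\Lambda)$ are denoted by $\mathbf e_\gamma$.

Let $\Pi$ be a subspace spanned by vectors of $\Lambda$, and let $k\in\Pi$. We denote by $H_{U,\Pi}(k)$ the self-adjoint operator on $\ell^2(\Lambda\cap\Pi)$ with matrix
$$
|k+\gamma|^2\,\mathbf 1_{\gamma=\gamma'}+\hat U(\gamma-\gamma').
$$
For $\Pi=\mathbb R^N$ this is (1.1). If $\delta\in\Lambda$ is primitive and $e=\delta/|\delta|$, we put $H_{U,\delta}(\kappa)=H_{U,\mathbb R\delta}(\kappa e)$. These operators are the Floquet fibres of the Hill operator $-d^2/dt^2+U_\delta$, where
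$$
U_\delta(t)=\sum_{n\in\mathbb Z}\hat U(n\delta)e^{in|\delta|t}.
$$
The function $U_\delta$ is an average of $U$ and is therefore bounded.

The first lemma is the reduction theorem of [4]. We include a proof because our potentials are not smooth.

**Lemma 2.1.** *If $V$ and $W$ are Floquet isospectral, then $H_{V,\Pi}(k)$ and $H_{W,\Pi}(k)$ have the same eigenvalues, with multiplicities, for all $\Pi$ as above and all $k\in\Pi$.*

*Proof.* Let $(b_u)_{0\le u\le1}$ be the standard Brownian bridge in $\mathbb R^N$, let $dx$ be the normalized Haar measure of the torus, and set
$$
Z_U(t,\ell)=\mathbb E\int_{\mathbb R^N/\Gamma}\exp\Big(-t\int_0^1U(x+u\ell+\sqrt{2t}\,b_u)\,du\Big)dx .
$$
By the Feynman–Kac formula,
$$
\operatorname{tr}e^{-tH_{U,\mathbb R^N}(k)}=\frac{\operatorname{vol}(\mathbb R^N/\Gamma)}{(4\pi t)^{N/2}}\sum_{\ell\in\Gamma}e^{-ik\cdot\ell-|\ell|^2/4t}Z_U(t,\ell).
$$
Thus Floquet isospectrality is equivalent to $Z_V=Z_W$.

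Fix $\ell'\in\Gamma$ and a continuous path $z(u)$. The map $U\mapsto\int_0^1U(\cdot+nu\ell'+z(u))\,du$ is a Fourier multiplier bounded by one. Its symbol at $\gamma$ is independent of $n$ if $\gamma\cdot\ell'=0$. Otherwise the symbol tends to zero as $n\to\infty$, by the Riemann–Lebesgue lemma. Bounded convergence gives $Z_U(t,\ell+n\ell')\to Z_{U'}(t,\ell)$, where $U'$ is the average of $U$ in the direction $\ell'$. Hence $V'$ and $W'$ are Floquet isospectral.

Letting $\ell'$ run through a basis of $\Gamma\cap\Pi^\perp$, we arrive at potentials that depend only on the orthogonal projection $\pi x\in\Pi$. For these, $Z(t,\ell)$ equals the corresponding quantity in $\Pi$ at $(t,\pi\ell)$. Since $\pi\Gamma$ is the lattice dual to $\Lambda\cap\Pi$, the lemma follows. ∎

The case $\Pi=\{0\}$ gives $\hat V(0)=\hat W(0)$. From now on we assume that all potentials have mean zero.

We shall use the Schur complement twice, in the following form. Let $H=H_0+\mathsf B$, where $H_0$ is self-adjoint and $\mathsf B$ is bounded and self-adjoint. Let $\mathsf P$ be the orthogonal projection onto the span of two orthonormal eigenvectors of $H_0$. Let $\mathsf G(\mu)$ be the inverse of $H_0-\mu$ on $\ker\mathsf P$, extended by zero. If $\sum_n\mathsf G(-\mathsf B\mathsf G)^n$ converges in norm, then $\mathsf P$ maps $\ker(H-\mu)$ isomorphically onto $\ker(\mathsf A(\mu)-\mu)$, where $\mathsf A(\mu)$ is the $2\times2$ matrix
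$$
\mathsf A(\mu)=\mathsf PH_0\mathsf P+\sum_{n\ge0}\mathsf P\mathsf B(-\mathsf G(\mu)\mathsf B)^n\mathsf P. \tag{2.1}
$$
Suppose that $\|\mathsf A(\mu)-E\|\le b/2$ and $\|\mathsf A'(\mu)\|\le\eta\le1/2$ on the real interval $|\mu-E|\le b$. Then the two ordered eigenvalues of $\mathsf A(\mu)$, as functions of $\mu$, are contractions of this interval. Their fixed points $\mu_-\le\mu_+$ are exactly the eigenvalues of $H$ in the interval, and
$$
\mu_+-\mu_-=(1+O(\eta))\Big((\mathsf A_{11}-\mathsf A_{22})^2+4|\mathsf A_{21}|^2\Big)^{1/2}\Big|_{\mu=\mu_-}. \tag{2.2}
$$

The next lemma is a version of the usual gap asymptotics for Hill operators that is uniform in the direction $\delta$.

**Lemma 2.2.** *Let $|\hat U(\gamma)|\le C\langle\gamma\rangle^{-\sigma}$ with $\sigma\ge0$. Let $\alpha=j\delta$ with $\delta$ primitive and $j\ge1$. If $|\alpha|$ is large, then $H_{U,\delta}(-|\alpha|/2)$ has exactly two eigenvalues within distance $1$ of $|\alpha|^2/4$, and their difference is*
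$$
2|\hat U(\alpha)|+O(|\alpha|^{-\sigma-1/2}).
$$
*If $\alpha\to\infty$ with $|\alpha|^\sigma|\hat U(\alpha)|$ bounded away from zero, then the lower eigenvalue is eventually simple and has a normalized eigenvector of the form*
$$
2^{-1/2}\big(\mathbf e_0-\operatorname{ph}\hat U(\alpha)\,\mathbf e_\alpha\big)+o(1)\quad\text{in }\ell^1 .
$$

*Proof.* Subtract $|\alpha|^2/4$ from the operator, let $H_0$ be its diagonal part, and let $\mathsf P$ project onto $\mathbf e_0$ and $\mathbf e_\alpha$. The diagonal entry at $i\delta$ is $i(i-j)|\delta|^2$. Hence, for complex $|\mu|\le2$, the sum of the moduli of the entries of $\mathsf G(\mu)$ is at most
$$
C|\delta|^{-2}j^{-1}\log(2j)\le C|\alpha|^{-1/2}.
$$
Thus (2.1) converges, and $\mathsf A'(\mu)=O(|\alpha|^{-1/2})$ for $|\mu|\le1$ by Cauchy's estimate.

The $n$-th term of $\mathsf A_{21}$ is a sum over paths from $0$ to $\alpha$ with $n+1$ steps, one of which has length at least $|\alpha|/(n+1)$. This term is therefore at most $C(n+1)^\sigma|\alpha|^{-\sigma}(C|\alpha|^{-1/2})^n$ in modulus, and
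$$
\mathsf A_{21}=\hat U(\alpha)+O(|\alpha|^{-\sigma-1/2}).
$$
The map $\gamma\mapsto\alpha-\gamma$ transforms the matrix of the operator into its transpose, so $\mathsf A_{11}=\mathsf A_{22}=O(|\alpha|^{-1/2})$. As $\hat U(\alpha)\to0$, formula (2.2) applies with $b=1$ and gives the first assertion.

If $p$ is a normalized eigenvector for $\mu_-$, then $\mathsf Pp$ is a multiple of $\mathbf e_0-\operatorname{ph}\mathsf A_{21}\,\mathbf e_\alpha$. The remainder $p-\mathsf Pp=-\mathsf G\mathsf Bp$ is $O(|\alpha|^{-1/2})$ in $\ell^1$. ∎

Suppose now that $V$ and $W$ are Floquet isospectral and that $\hat V(\gamma)=O(\langle\gamma\rangle^{-s})$. If $\hat W(\gamma)=O(\langle\gamma\rangle^{-\sigma})$ with $0\le\sigma\le s$, then Lemmas 2.1 and 2.2 improve $\sigma$ to $\min(s,\sigma+1/2)$. Starting from $\sigma=0$ and writing $v(\gamma)=\langle\gamma\rangle^{-s}$, we obtain
$$
|\hat V|+|\hat W|\le Cv,\qquad|\hat W(\gamma)|=|\hat V(\gamma)|+O(\langle\gamma\rangle^{-s-1/2}). \tag{2.3}
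$$
In the rest of this section $s>1$.

**Lemma 2.3.** *Let $|\hat U|\le Cv$ and fix $\delta$. Let $E(\kappa)$ be a continuous branch of simple eigenvalues of $H_{U,\delta}(\kappa)$ on a compact interval $I$, with normalized eigenvectors $p$. Let $\mathsf G_\delta(\mu)$ be the inverse of $H_{U,\delta}(\kappa)-\mu$ on $p^\perp$, extended by zero. Then, uniformly for $\kappa\in I$ and complex $\mu$ close to $E(\kappa)$,*
$$
|p(\gamma)|\le C\langle\gamma\rangle^{-2}v(\gamma),\qquad
|\mathsf G_\delta(\gamma,\gamma')|\le C\langle\gamma\rangle^{-2}\big(\mathbf 1_{\gamma=\gamma'}+v(\gamma-\gamma')\langle\gamma'\rangle^{-2}\big).
$$

*Proof.* The matrices on $\mathbb Z\delta$ with entries $O(v(\gamma-\gamma'))$ form a Banach algebra. By Jaffard's theorem [9], an element of this algebra that is invertible on $\ell^2$ is invertible in the algebra.

Let $z$ lie on a circle of small fixed radius about $E(\kappa)$. Put $\mathsf G_0=\operatorname{diag}(|\kappa e+\gamma|^2+1)^{-1}$ and write $H_{U,\delta}(\kappa)-z=\mathsf G_0^{-1}+\mathsf Q$. Then
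$$
(H_{U,\delta}(\kappa)-z)^{-1}=\mathsf G_0-\mathsf G_0(1+\mathsf Q\mathsf G_0)^{-1}\mathsf Q\,\mathsf G_0 .
$$
By compactness, $(1+\mathsf Q\mathsf G_0)^{-1}\mathsf Q$ is bounded in the algebra uniformly in $(\kappa,z)$. Integrating over the circle against $dz/(2\pi i(z-\mu))$ gives the bound for $\mathsf G_\delta$. Integrating against $dz$ gives
$$
|p(\gamma)p(\gamma')|\le C\langle\gamma\rangle^{-2}v(\gamma-\gamma')\langle\gamma'\rangle^{-2}.
$$
The case $\gamma=\gamma'$ and the normalization show that $|p(\gamma')|\ge c>0$ for some $\gamma'$ in a fixed finite set. This choice of $\gamma'$ yields the bound for $p$. ∎

We come to the main invariant. For a bounded function $m$ on $\Lambda$ and $p\in\ell^1(\mathbb Z\delta)$, write
$$
(m*p)(\gamma)=\sum_{\xi\in\mathbb Z\delta}m(\gamma-\xi)p(\xi).
$$

**Lemma 2.4.** *Let $V$ and $W$ be Floquet isospectral and satisfy (2.3). For almost every $\theta\in\mathbb S^{N-1}$ the following holds. Suppose that $\beta_n\in\Lambda$, that $\beta_n=R_n\theta+O(1)$ with $R_n\to\infty$, and that the limits*
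$$
m(\gamma)=\lim_nR_n^s\hat V(\beta_n+\gamma),\qquad\tilde m(\gamma)=\lim_nR_n^s\hat W(\beta_n+\gamma)
$$
*exist for all $\gamma\in\Lambda$. Then $m$ and $\tilde m$ are bounded, and*
$$
|m*p|=|\tilde m*\tilde p|\quad\text{on }\Lambda \tag{2.4}
$$
*whenever $p$ and $\tilde p$ are normalized eigenvectors of $H_{V,\delta}(\kappa)$ and $H_{W,\delta}(\kappa)$ for the same simple eigenvalue, with $\delta$ and $\kappa$ arbitrary.*

*Proof.* Boundedness follows from (2.3). Since there are countably many $\delta$, we may fix one. The argument has four steps.

**Step 1. The crossing.** Write $\theta=\cos\phi\,e+\sin\phi\,e'$, where $e'$ is a unit vector orthogonal to $e$ and $0<\phi<\pi$. Put
$$
\omega=e'-2\sin\phi\;\theta=-\sin2\phi\;e+\cos2\phi\;e'.
$$
The map $\theta\mapsto\omega$ is a local diffeomorphism off a null set. Hence for almost every $\theta$ there is $c>0$ such that
$$
|\omega\cdot\alpha|\ge c|\alpha|^{-N}\quad\text{for all }\alpha\in\Lambda\setminus\{0\}. \tag{2.5}
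$$
Fix such a $\theta$. Continue the given simple eigenvalue to an analytic branch $E(\kappa)$ on a small compact interval $I$ of positive length. By Lemma 2.1 this branch is the same for $V$ and $W$.

We drop the index $n$ and take $R$ large. All constants below are independent of $R$. Let $\Pi=\operatorname{span}(\delta,\beta)$ and $L=\Lambda\cap\Pi$. Use orthonormal coordinates in $\Pi$ with first axis $e$ and with $\beta_2>0$. The plane $\Pi$ may vary with $R$. However, the points of $L$ are uniformly separated, and $|\gamma_2|\ge c$ on $L\setminus\mathbb Z\delta$. We use no other property of $L$.

For $U\in\{V,W\}$ and $k=(\kappa,\tau)$, put $H=H_{U,\Pi}(k)-\tau^2$. The block of $H$ on $\mathbb Z\delta$ is $H_{U,\delta}(\kappa)$. The diagonal entry of $H$ at $\beta$ equals $E(\kappa)$ when $\tau$ is
$$
\tau_0(\kappa)=\frac{E(\kappa)-(\kappa+\beta_1)^2-\beta_2^2}{2\beta_2}=-\frac{R}{2\sin\phi}+O(1).
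$$
With $k_0=(\kappa,\tau_0(\kappa))$ we have $k_0+\beta=\tau_0\omega+O(1)$. On $L'=L\setminus(\mathbb Z\delta\cup\{\beta\})$ define
$$
d_\gamma(\kappa)=|k_0+\gamma|^2-|k_0+\beta|^2=(\kappa+\gamma_1)^2+2\tau_0\gamma_2+\gamma_2^2-E(\kappa).
$$

**Step 2. Excluding further resonances.** Set $\varepsilon=1/(400N)$. We claim that there are sets $I_R\subset I$ with $|I\setminus I_R|\to0$ such that, for $\kappa\in I_R$:

1. $\sum|d_\gamma|^{-1}\le CR^\varepsilon$, where the sum is over $\gamma\in L'$ with $|\gamma|\le R^{2s}$;
2. no two distinct points of $L'$ at distance at most $R^{10\varepsilon}$ both satisfy $|d_\gamma|\le R^{10\varepsilon}$.

Let $\rho(\gamma)=\min(|\gamma|,|\gamma-\beta|)$. First,
$$
|d_\gamma|\ge R^{1/2}\quad\text{if }\gamma\in L',\ \rho(\gamma)\le R^{100\varepsilon}. \tag{2.6}
$$
Near $0$ this follows from $|\tau_0\gamma_2|\ge cR$. For $\gamma=\beta+\alpha$ it follows from (2.5), because $d_\gamma=2\tau_0\,\omega\cdot\alpha+O(|\alpha|^2)$.

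Let $\mathcal C$ be the circle through $0$ and $\beta$ that is tangent to $\mathbb R\delta$. Its radius is comparable to $R$. Its centre is $-k_0+O(1)$ and its radius is $|k_0+\beta|+O(1)$, uniformly in $\kappa\in I$. Let $\mathcal A$ be the set of points of $L'$ within a large fixed distance of $\mathcal C$. A point of $L'\setminus\mathcal A$ at distance $t$ from $\mathcal C$ has $|d_\gamma|\ge ct(R+t)$. Such points therefore contribute $O(\log R)$ to the sum in 1.

For $t\ge1$, the set $\mathcal A$ has $O(t)$ points with $\rho\le t$. For $\gamma\in\mathcal A$, using $\tau_0'=-\beta_1/\beta_2+O(1/R)$, we find
$$
d_\gamma'(\kappa)=2(\gamma-\beta)\cdot(1,\tau_0')=\frac{2(\gamma_1\beta_2-\gamma_2\beta_1)}{\beta_2}+O(1).
$$
The distance of a point $\xi\in\mathcal C$ from the line $\mathbb R\beta$ is $|\xi||\xi-\beta|/\operatorname{diam}\mathcal C$. Consequently $|d'_\gamma|\ge c\rho(\gamma)$ on $I$ whenever $\gamma\in\mathcal A$ and $\rho(\gamma)>R^{100\varepsilon}$. For these $\gamma$ we get
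$$
|\{\kappa\in I:|d_\gamma(\kappa)|\le t\}|\le Ct/\rho(\gamma)\quad\text{for all }t>0. \tag{2.7}
$$
Since $\sum_{\mathcal A}1/\rho=O(\log R)$, the set on which some $|d_\gamma|<R^{-\varepsilon}$ has measure $O(R^{-\varepsilon}\log R)$. By (2.6) and (2.7), the integral of $\sum_{\mathcal A}|d_\gamma|^{-1}$ over the rest of $I$ is $O(\log^2R)$. Chebyshev's inequality now gives 1.

If $\gamma$ and $\gamma+\alpha$ violate 2, then $\gamma\in\mathcal A$ and $|2(k_0+\gamma)\cdot\alpha+|\alpha|^2|\le2R^{10\varepsilon}$. So $\gamma$ lies within $CR^{10\varepsilon}$ of the line through the centre of $\mathcal C$ orthogonal to $\alpha$. There are $O(R^{20\varepsilon})$ vectors $\alpha$, and hence $O(R^{30\varepsilon})$ such points $\gamma$. By (2.6) and (2.7), each of them has $|d_\gamma|\le R^{10\varepsilon}$ only on a set of measure $O(R^{-90\varepsilon})$. This proves the claim.

**Step 3. The size of the splitting.** Fix $\kappa\in I_R$ and define a weight on $L$ by
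$$
g(\gamma)=|d_\gamma|^{-1}\ \text{ on }L',\qquad g(\gamma)=\langle\gamma\rangle^{-2}\ \text{ on }\mathbb Z\delta,\qquad g(\beta)=1.
$$
The restriction of $g$ to $|\gamma|\le R^{2s}$ has $\ell^1$ norm $O(R^\varepsilon)$. The rest has $\ell^2$ norm $O(R^{-2s})$.

Let $\mathsf T(\gamma,\gamma')=g(\gamma)^{1/2}v(\gamma-\gamma')g(\gamma')^{1/2}$, and let $\mathsf T_t$ be the part of this matrix with $|\gamma-\gamma'|\ge t$. Since $v^2$ is summable on $L$, Young's inequality shows that the pairs with $\max(|\gamma|,|\gamma'|)>R^{2s}$ contribute $O(R^{\varepsilon-2s})$ to $\sum\mathsf T(\gamma,\gamma')^2$. Hence the Hilbert–Schmidt norm satisfies
$$
\|\mathsf T_t\|_{HS}\le CR^\varepsilon\big(\langle t\rangle^{-s}+R^{-s}\big). \tag{2.8}
$$

Write $H=H_0+\mathsf B$, where $H_0$ consists of the block $H_{U,\delta}(\kappa)$ and the remaining diagonal entries. Put $\mathsf K=g^{1/2}\mathsf Bg^{1/2}$. Then $|\mathsf K|\le C\mathsf T$ entrywise, and $\mathsf K$ vanishes on the diagonal and on $\mathbb Z\delta\times\mathbb Z\delta$. For every other pair with $|\gamma-\gamma'|\le R^{10\varepsilon}$, property 2 and (2.6) give
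$$
\min(g(\gamma),g(\gamma'))\le R^{-10\varepsilon}.
$$
These pairs contribute $O(R^{-9\varepsilon})$ to $\|\mathsf K\|^2_{HS}$. Together with (2.8) for $t=R^{10\varepsilon}$, this yields
$$
\|\mathsf K\|_{HS}\le CR^{-4\varepsilon}. \tag{2.9}
$$

Let $b=R^{-2\varepsilon}$ and $\lambda=2\beta_2(\tau-\tau_0)$. We consider real $|\lambda|\le b/4$ and complex $|\mu-E|\le2b$. Let $p$ be a normalized eigenvector of $H_{U,\delta}(\kappa)$ for $E=E(\kappa)$, and let $\mathsf P$ project onto $p$ and $\mathbf e_\beta$. Then $\mathsf PH_0\mathsf P=\operatorname{diag}(E,E+\lambda)$.

The diagonal entry of $H_0-\mu$ at $\gamma\in L'$ differs from $d_\gamma$ by at most $Cb(1+|\gamma|/R)\le|d_\gamma|/2$. By Lemma 2.3 we can therefore write $\mathsf G(\mu)=g^{1/2}\mathsf Sg^{1/2}$, where $\mathsf S$ has bounded diagonal entries, and its other entries are supported in $\mathbb Z\delta\times\mathbb Z\delta$ and bounded by $C\mathsf T$. In particular the matrix $|\mathsf S|$ has bounded operator norm.

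By (2.9), the series $\sum_n\mathsf G(-\mathsf B\mathsf G)^n$ converges. The $n$-th term of (2.1) has the entries
$$
\langle f_i,\mathsf K(-\mathsf S\mathsf K)^nf_j\rangle,\qquad f_1=g^{-1/2}p,\quad f_2=\mathbf e_\beta .
$$
Here $\|f_1\|\le C$ and $|f_1(\gamma)|\le C\mathsf T(\gamma,0)$ by Lemma 2.3. The term $n=0$ has zero diagonal, and its $(2,1)$ entry is
$$
M_U=\sum_{\xi\in\mathbb Z\delta}\hat U(\beta-\xi)p(\xi)=O(R^{-s}).
$$
The terms with $n\ge1$ add up to $O(R^{-8\varepsilon})$. By Cauchy's estimate, $\mathsf A'(\mu)=O(R^{-6\varepsilon})$ for $|\mu-E|\le b$.

Off the diagonal we need a better bound. The $(2,1)$ entry of the $n$-th term is a sum over paths from $0$ to $\beta$ with $2n+2$ steps: one for $f_1$, then $n+1$ for the factors $\mathsf K$ and $n$ for the factors $\mathsf S$. At least one step has length at least $t=|\beta|/(2n+2)$. We bound the corresponding factor by $C\mathsf T_t$ and the others by their moduli. At least $n$ factors $|\mathsf K|$ remain. By (2.8) and (2.9),
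$$
|\mathsf A_{21}-M_U|\le\sum_{n\ge1}C(n+1)^{s+1}R^{\varepsilon-s}(CR^{-4\varepsilon})^n=O(R^{-s-3\varepsilon}).
$$

Thus (2.2) applies. The quantity $\mathsf A_{22}-\mathsf A_{11}=\lambda+O(R^{-8\varepsilon})$, evaluated at $\mu_-$, is continuous in $\lambda$ and changes sign. It follows that
$$
\min_{|\lambda|\le b/4}(\mu_+-\mu_-)=2|M_U|+o(R^{-s}), \tag{2.10}
$$
uniformly for $\kappa\in I_R$.

**Step 4. Passing to the limit.** By Lemma 2.1 the left-hand side of (2.10) is the same for $V$ and $W$. Since $R^sv(\beta-\xi)\le C\langle\xi\rangle^s$, Lemma 2.3 and dominated convergence give
$$
R_n^sM_V\to(m*p)(0),\qquad R_n^sM_W\to(\tilde m*\tilde p)(0).
$$
Almost every $\kappa\in I$ belongs to infinitely many of the sets $I_{R_n}$. Hence $|(m*p)(0)|=|(\tilde m*\tilde p)(0)|$ for almost every $\kappa\in I$, and for every $\kappa\in I$ by continuity. Replacing $\beta_n$ by $\beta_n+\gamma$ proves (2.4). ∎

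Finally we need a uniqueness statement for Hill operators. Let $q$ be real, bounded and $T$-periodic. Let $\mathsf M(t,E)$ be the monodromy matrix, which maps $(\psi,\psi')(t)$ to $(\psi,\psi')(t+T)$ for solutions of $-\psi''+q\psi=E\psi$. Put $y=\mathsf M_{12}$ and $\Delta(E)=\operatorname{tr}\mathsf M$. We recall some standard facts [2, 13, 15].

The function $y$ is entire in $E$ and $C^1$ in $t$, with $\partial_ty=\mathsf M_{22}-\mathsf M_{11}$. It is asymptotic to $\sinh(T\sqrt{-E})/\sqrt{-E}$ as $E\to-\infty$. For each $t$ it has a zero in the closure of every open gap. Translating or reflecting $q$ translates or reflects $y$ in the variable $t$. The Floquet spectrum determines $\Delta$. If $-2<\Delta(E)<2$ and $\psi$ is a Bloch solution with mean square one, then
$$
|\psi(t)|^2=-T\,y(t,E)/\Delta'(E). \tag{2.11}
$$

We also use two theorems of Borg [1]. A real periodic potential without open gaps is constant. A real potential on an interval is determined by its Dirichlet–Dirichlet and Dirichlet–Neumann spectra.

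**Lemma 2.5.** *Let $q$ and $\tilde q$ be real, bounded and $T$-periodic, with the same discriminant $\Delta$, and let $q$ be non-constant. For all $t$ outside a countable set the following holds: if $\tilde y(\tilde t,\cdot)=y(t,\cdot)$ for some $\tilde t$, then $\tilde q(\tilde t+\cdot)$ equals $q(t+\cdot)$ or $q(t-\cdot)$.*

*Proof.* The set $Z=\{(t,\tilde t):\tilde y(\tilde t,\cdot)=y(t,\cdot)\}\subset\mathbb R^2$ has only countably many isolated points. We discard their first coordinates.

Choose an open gap of $q$. If $y(t,\cdot)$ vanishes at an endpoint of this gap, then the corresponding periodic or antiperiodic eigenfunction vanishes at $t$. We discard these countably many $t$ as well.

Let $(t,\tilde t)\in Z$, where $t$ has not been discarded. Approaching this point within $Z$, we find a unit vector $(\xi,\tilde\xi)$ such that
$$
\xi\,\partial_ty(t,E)=\tilde\xi\,\partial_t\tilde y(\tilde t,E)\quad\text{for all }E.
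$$
Let $\mu$ be a zero of $y(t,\cdot)$ inside the gap. Since $\det\mathsf M=1$, both $(\partial_ty)^2$ and $(\partial_t\tilde y)^2$ equal $\Delta(\mu)^2-4>0$ at $E=\mu$. Hence $\tilde\xi=\pm\xi\neq0$.

After reflecting $\tilde q$ about $\tilde t$ if necessary, the functions $y$, $\partial_ty$ and $\Delta$ agree for the two potentials at the given points. So do $\mathsf M_{12}$ and $\mathsf M_{22}$. Their zeros are the two spectra in Borg's theorem, and the assertion follows. ∎

## 3. Proofs in any dimension

Let $V$ be as in Theorem 1.2, and put $s=r+(N+1)/2$. Let $h$ be the support function of $D$. Then $x(\theta)=\nabla h(\theta)$ is the point of $\partial D$ with normal $\theta$. The following expansion is classical; see [7].

**Lemma 3.1.** *There is a continuous function $a$ on $\mathbb S^{N-1}$ such that, for $\xi=R\theta\in\Lambda$ with $|\theta|=1$ and $R\to\infty$,*
$$
\hat V(\xi)=R^{-s}\Big(a(\theta)e^{-ih(\xi)}+\overline{a(-\theta)}\,e^{ih(-\xi)}\Big)+O(R^{-s-1}).
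$$
*Here $a(\theta)$ is a fixed non-zero multiple of $(JK^{-1/2})(x(\theta))$.*

*Proof.* The contribution of $V_0$ decays rapidly. By the divergence theorem,
$$
\int_Dwe^{-ix\cdot\xi}dx=\frac iR\int_{\partial D}(\theta\cdot\nu)\,we^{-ix\cdot\xi}dS-\frac iR\int_D(\theta\cdot\nabla w)\,e^{-ix\cdot\xi}dx .
$$
We iterate this identity. The first $r$ boundary terms vanish. The next has amplitude $R^{-r-1}(\theta\cdot\nu)^{r+1}J$, up to a constant factor. The phase has two non-degenerate critical points $x(\pm\theta)$ on $\partial D$. The result follows by stationary phase [8, Theorem 7.7.14] and the relation $\hat V(-\xi)=\overline{\hat V(\xi)}$. ∎

Suppose that $\xi_n\in\Lambda$ tends to infinity and that $\xi_n/|\xi_n|\to\theta$. Then $h(\xi_n+\gamma)-h(\xi_n)\to\gamma\cdot x(\theta)$. By Lemma 3.1, along a subsequence and for every $\gamma\in\Lambda$,
$$
|\xi_n|^s\hat V(\xi_n+\gamma)\to Ae^{-i\gamma\cdot x(\theta)}+Be^{-i\gamma\cdot x(-\theta)},\qquad|A|=|a(\theta)|,\quad|B|=|a(-\theta)|. \tag{3.1}
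$$
We call this limit the *pattern* of the subsequence.

In case (a), let $\mathcal O=\{\theta:|a(\theta)|>|a(-\theta)|>0\}$. In case (b), let $\mathcal O=\{\theta:a(\theta)\ne0\}$ and take the centre of symmetry as the origin. Then $x(-\theta)=-x(\theta)$ and $B=\bar A$, so that patterns are real. In both cases $\mathcal O$ is open and non-empty.

We call a number $u$ *admissible* if $|u|=1$ in case (a), and if $u=1$ in case (b).

**Lemma 3.2.** *Let $X\subset\mathbb R^N$ be finite, let $\eta\in\Lambda$, and let $u$ be admissible. There is a sequence $\alpha_n\to\infty$ in $\Lambda$ such that*
$$
e^{i(\alpha_n-\eta)\cdot x}\to1\quad\text{for all }x\in X, \tag{3.2}
$$
*and which has a pattern $m'$ without zeros satisfying $\operatorname{ph}m'(0)=u$.*

*Proof.* Choose $\theta\in\mathcal O$ such that no non-zero integer multiple of $x(\theta)$ lies in the countable group generated by $X$ and $\Gamma$. For each $\epsilon>0$, the set of $\gamma\in\Lambda$ with $|e^{i\gamma\cdot x}-1|<\epsilon$ on $X$ is relatively dense. So there is a sequence satisfying (3.2), with limiting direction $\theta$ and with a pattern given by some $(A,B)$.

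Let $\mathcal G$ be the set of limits of $(e^{-i\gamma_j\cdot x(\theta)},e^{-i\gamma_j\cdot x(-\theta)})$ along sequences $\gamma_j\in\Lambda$ with $e^{i\gamma_j\cdot x}\to1$ on $X$. It is a closed subgroup of the two-torus. By Kronecker's theorem it projects onto the first factor. Hence it contains a one-parameter subgroup $(e^{i\varphi},e^{i\lambda\varphi})$, $\varphi\in\mathbb R$. Adding the $\gamma_j$ to sufficiently late terms of our sequence, we see that each pair $(Ae^{i\varphi},Be^{i\lambda\varphi})$ is also obtained from a sequence satisfying (3.2).

In case (a) we have $|A|>|B|$. These patterns then have no zeros, and the argument of $Ae^{i\varphi}+Be^{i\lambda\varphi}$ is a continuous function of the form $\varphi+O(1)$. It therefore takes every value.

In case (b) the patterns are $2\operatorname{Re}(Ae^{i\varphi}e^{-i\gamma\cdot x(\theta)})$. They are positive at $\gamma=0$ for an interval of $\varphi$, and they have a zero for only countably many $\varphi$. ∎

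We can now prove the main results.

*Proof of Theorem 1.2.* Let $W$ be a potential that is Floquet isospectral to $V$. By Lemma 3.1, the estimates (2.3) hold. We proceed in four steps.

**Step 1. Choice of two boundary points.** Choose $\theta\in\mathcal O$ for which Lemma 2.4 holds, and put $x_\pm=x(\pm\theta)$. For every primitive $\delta$, with $e=\delta/|\delta|$ and $t_\pm=e\cdot x_\pm$, we require that
$$
\delta\cdot(x_+-x_-)\notin\pi\mathbb Q. \tag{3.3}
$$
If $V_\delta$ is non-constant, we also require that $t_+$ and $t_-$ lie outside the exceptional set of Lemma 2.5 for the pair $V_\delta$, $W_\delta$.

These conditions exclude only a null set of directions. Indeed, the curvature is positive, so $t_+$, $t_-$ and $t_+-t_-$ are smooth functions of $\theta$ whose only critical points are $\pm e$.

Take $\beta_n=n\theta+O(1)$ in $\Lambda$ and pass to a subsequence. We obtain bounded functions $m$ and $\tilde m$ satisfying (2.4), with
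$$
m(\gamma)=Ae^{-i\gamma\cdot x_+}+Be^{-i\gamma\cdot x_-}.
$$
We may assume that $m$ has no zeros. In case (a) this is automatic. In case (b), note that (2.4) is preserved when $(m,\tilde m)$ is replaced by a pointwise limit of simultaneous translates. By (3.3) this allows us to give $A$ any argument, and only countably many arguments produce a zero.

As $|\delta|\to\infty$, the lowest eigenvalue of $H_{U,\delta}(0)$ is simple, and its normalized eigenvector is $O(|j\delta|^{-2})$ at $j\delta\ne0$. Up to a phase, this eigenvector tends to $\mathbf e_0$ in $\ell^1$. Thus (2.4) gives
$$
|\tilde m|=|m|. \tag{3.4}
$$

**Step 2. Transfer of almost periods.** Suppose that $\alpha_n\to\infty$ and $|\alpha_n|^s\hat V(\alpha_n)\to z\neq0$. Put $u=\operatorname{ph}z$. By (2.3), the last part of Lemma 2.2 applies to both $V$ and $W$ with $\sigma=s$. Inserting the resulting eigenvectors into (2.4), we find unimodular numbers $\tilde u_n$ such that
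$$
|\tilde m(\gamma)-\tilde u_n\tilde m(\gamma-\alpha_n)|=|m(\gamma)-u\,m(\gamma-\alpha_n)|+o(1) \tag{3.5}
$$
uniformly in $\gamma$.

Call a sequence $\zeta_n\in\Lambda$ *returning* if $m(\cdot-\zeta_n)\to m$ and $c_n\tilde m(\cdot-\zeta_n)\to\tilde m$ uniformly, for some unimodular numbers $c_n$. If $\eta\in\Lambda$ and the sequence $\alpha_n-\eta$ is returning, then we can pass to the limit in (3.5) along a subsequence. This gives a unimodular $\tilde u$ with
$$
|\tilde m(\gamma)-\tilde u\,\tilde m(\gamma-\eta)|=|m(\gamma)-u\,m(\gamma-\eta)|\quad\text{for all }\gamma\in\Lambda. \tag{3.6}
$$
We claim that such a $\tilde u$ exists for every $\eta\in\Lambda$ and every admissible $u$.

First apply Lemma 3.2 with $X=\{x_+,x_-\}$, $\eta=0$ and $u=1$. Let $\alpha_n$ be the resulting sequence, $m'$ its pattern, and $x'_\pm$ the two boundary points occurring in $m'$. The right-hand side of (3.5) tends to zero uniformly, so $\alpha_n$ is returning. Using the sequences $\alpha_n+\zeta$, we conclude that (3.6) holds with $\eta=\zeta$ and $u=\operatorname{ph}m'(\zeta)$, for every $\zeta\in\Lambda$.

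Now let $X'=\{x_+,x_-,x'_+,x'_-\}$, and suppose that $e^{i\zeta_n\cdot x}\to1$ for $x\in X'$. Then $m(\cdot-\zeta_n)\to m$ uniformly and $\operatorname{ph}m'(\zeta_n)\to1$. By the instance of (3.6) just obtained, $\zeta_n$ is returning. A second application of Lemma 3.2, with $X'$ and the given $\eta$ and $u$, proves the claim.

**Step 3. Identification of $\tilde m$.** Fix $\eta$ and put
$$
F(\gamma)=m(\gamma-\eta)\overline{m(\gamma)},\qquad\tilde F(\gamma)=\tilde m(\gamma-\eta)\overline{\tilde m(\gamma)}.
$$
By (3.4) and (3.6),
$$
|\tilde F|=|F|>0,\qquad\operatorname{Re}(\tilde u\tilde F)=\operatorname{Re}(uF). \tag{3.7}
$$
We show that $\tilde F/F$ or $\tilde F/\bar F$ is constant.

In case (b) the function $F$ is real and $u=1$, so (3.7) gives $\tilde u\tilde F=F$.

In case (a), for each $u$ the number $\tilde u\tilde F(0)$ equals $uF(0)$ or its complex conjugate. One of these alternatives occurs for two values of $u$ that are linearly independent over $\mathbb R$. In the first alternative, $\tilde u=cu$ with $c=F(0)/\tilde F(0)$. Then $\operatorname{Re}\big(u(c\tilde F-F)\big)=0$ for both values of $u$, whence $c\tilde F=F$. In the second alternative the same reasoning shows that $\tilde F/\bar F$ is constant.

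Thus every $\eta\in\Lambda$ has the property that translation by $\eta$ multiplies $\tilde m/m$ or $\tilde m/\bar m$ by a constant. Each of these two conditions defines a subgroup of $\Lambda$, and a group is not the union of two proper subgroups. So one of the two unimodular quotients is a constant multiple of a character:
$$
\tilde m(\gamma)=c\,e^{-i\gamma\cdot x_0}m(\gamma)\qquad\text{or}\qquad\tilde m(\gamma)=c\,e^{-i\gamma\cdot x_0}\overline{m(\gamma)},
$$
with $|c|=1$ and $x_0\in\mathbb R^N$.

In the first case we replace $W(x)$ by $W(x_0+x)$, which changes $\tilde p(\xi)$ into $e^{i\xi\cdot x_0}\tilde p(\xi)$. In the second case we replace it by $W(x_0-x)$, which changes $\tilde p(\xi)$ into the conjugate of that vector. The exceptional sets of Lemma 2.5 are unaffected. For the new $W$, identity (2.4) reads
$$
|m*\tilde p|=|m*p|. \tag{3.8}
$$
It remains to show that $W=V$.

**Step 4. Recovery of the directional potentials.** Fix a primitive $\delta$ and put $q=V_\delta$, $\tilde q=W_\delta$. If $q=0$, then $\tilde q$ has no open gaps, so $\tilde q=0$ by Borg's theorem. Assume that $q\ne0$.

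Let $-2<\Delta(E)<2$. Then $E$ is a simple eigenvalue of $H_{V,\delta}(\kappa)$ and $H_{W,\delta}(\kappa)$ for some $\kappa$. Let $p$ and $\tilde p$ be the normalized eigenvectors. Put $\psi(t)=\sum_jp(j\delta)e^{ij|\delta|t}$ and define $\tilde\psi$ in the same way. These functions have the same moduli as the corresponding Bloch solutions. By (3.8),
$$
|A\tilde\psi(t_+)+zB\tilde\psi(t_-)|=|A\psi(t_+)+zB\psi(t_-)|
$$
for $z=e^{i\gamma\cdot(x_+-x_-)}$, $\gamma\in\Lambda$. By (3.3) this holds for all $|z|=1$.

Comparing the maxima and minima over $z$ and using (2.11), we obtain the equality of unordered pairs
$$
\{|A|^2\tilde y(t_+,E),\,|B|^2\tilde y(t_-,E)\}=\{|A|^2y(t_+,E),\,|B|^2y(t_-,E)\}.
$$
All four functions are entire, so one of the two matchings holds for all $E$.

In case (a), the crossed matching is excluded by the asymptotics as $E\to-\infty$, because $|A|\ne|B|$. In case (b), $q$ is even, $t_-=-t_+$ and $|A|=|B|$, so the two matchings coincide. Since $A,B\neq0$, in both cases
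$$
\tilde y(t_+,\cdot)=y(t_+,\cdot),\qquad\tilde y(t_-,\cdot)=y(t_-,\cdot).
$$

By Lemma 2.5, either $\tilde q=q$, or
$$
\tilde q=q(2t_+-\cdot)=q(2t_--\cdot).
$$
In the latter case $2(t_+-t_-)$ is a period of the non-constant function $q$. It is then a rational multiple of $2\pi/|\delta|$, contrary to (3.3).

Hence $W_\delta=V_\delta$ for every primitive $\delta$. All Fourier coefficients of $W$ and $V$ agree, and so $W=V$. ∎

*Proof of Theorem 1.1.* Here $r=0$ and $J=c_1$. If $K(x(\theta))\ne K(x(-\theta))$ for some $\theta$, then case (a) of Theorem 1.2 applies. Otherwise $D$ and $-D$ have the same surface area measure. By Minkowski's uniqueness theorem [14, Theorem 8.1.1] they are translates of each other. Thus $D$ has a centre of symmetry, and case (b) applies. ∎

*Proof of Theorem 1.3.* It suffices to approximate a smooth potential $V_0$. Let $D$ be the unit ball and let
$$
w(x)=\epsilon\,(2+x_1)(1-|x|^2)^{n+1},\qquad\epsilon>0.
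$$
The potential (1.2) belongs to $C^n$ and tends to $V_0$ in $C^n$ as $\epsilon\to0$. It satisfies condition (a) with $r=n+1$ at the points $(\pm1,0,\dots,0)$. ∎

## 4. Concluding remarks

For every lattice in every dimension $N\ge2$, the band structure determines a periodic array of smooth, positively curved homogeneous inclusions, up to translation and inversion, among all bounded real potentials. For variable potentials the same conclusion holds under condition (a), which involves only two points of the interface, or under the symmetry condition (b).

We have not characterized all potentials that are determined by their Floquet spectrum. Within the class (1.2), our results do not cover, for example, a ball with constant jump in a non-symmetric background. In that case (2.4) cannot distinguish an individual $V_\delta$ from its reflection, and an invariant coupling several directions seems to be needed. Non-convex and polyhedral inclusions also remain open. Their Fourier coefficients decay at different rates in different directions, whereas Step 3 in the proof of Lemma 2.4 uses a uniform rate.
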